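\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\lpi}{R\text{-l-pi}}
\newcommand{\linj}{R\text{-l-inj}}
\newcommand{\absp}{R\text{-AbsP}}
\newcommand{\fl}{R\text{-Flat}}

\title{An elementary approach to categoricity in four classes of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazari-Armida determined the rings over which the locally pure-injective modules, or the flat modules, are categorical in every cardinal above $\kappa=\card(R)+\aleph_0$. He also determined the commutative rings over which the absolutely pure or the locally injective modules have this property. We give a short proof of these results from textbook algebra. The main observation is that, in three of the four classes, testing categoricity on cyclic modules shows at once that the ring is artinian.

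The same proof shows that categoricity in a single cardinal suffices, provided that the cardinal is at least $\kappa$ for flat and absolutely pure modules, and at least $2^\kappa$ for the other two classes. No model theory is used, which answers a question of Mazari-Armida.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary 16B70, 03C60. Secondary 16P20, 16L30, 03C35.
Key words and phrases. Categoricity; Artinian rings; Locally pure-injective modules; Absolutely pure modules; Flat modules.}}

\section{Introduction}

Given an infinite cardinal $\lambda$, a class of modules is \emph{$\lambda$-categorical} when it has exactly one member of cardinality $\lambda$ up to isomorphism. For first-order classes, theorems of Morley and Shelah carry categoricity from one large cardinal to all the others. Many familiar classes of modules are not first-order. For four of them, Mazari-Armida \cite{MA} proved such a transfer and identified the rings over which categoricity occurs. Our purpose is to give a simpler proof of his theorem.

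\begin{mainm}
Let $R$ be a ring and $\kappa=\card(R)+\aleph_0$.
\begin{enumerate}
\item (Theorem \ref{lpi}) The locally pure-injective $R$-modules are $\lambda$-categorical for every $\lambda>\kappa$ exactly when $R\cong M_n(D)$ for some $n\geq 1$ and some division ring $D$.
\item (Theorem \ref{flat}) The flat $R$-modules are $\lambda$-categorical for every $\lambda>\kappa$ exactly when $R\cong M_n(k)$ for some $n\geq 1$ and some local ring $k$ with left $T$-nilpotent maximal ideal.
\item (Theorem \ref{absp}) The absolutely pure $R$-modules are $\lambda$-categorical for every $\lambda>\kappa$ exactly when $R$ is left artinian and has only one simple module up to isomorphism. The same holds for the locally injective $R$-modules. For commutative $R$, the condition says that $R$ is local artinian.
\end{enumerate}
Each condition on $R$ already follows from categoricity in one cardinal $\lambda$, where $\lambda\geq\kappa$ for flat and absolutely pure modules, and $\lambda\geq 2^\kappa$ for locally pure-injective and locally injective modules.
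\end{mainm}

The proof in \cite{MA} first shows that the ring is pure-semisimple, perfect or noetherian, depending on the class. It then invokes a decomposition theorem for the modules in the class, followed by the Krull--Schmidt--Remak--Azumaya theorem. Part (1) also needs pure-injective envelopes and $\Sigma$-pure-injective modules, and part (3) needs the correspondence between primes and indecomposable injectives. Except for flat modules, the single-cardinal statements depend on a transfer theorem of Vasey for tame abstract elementary classes. The survey \cite{Bon} also proceeds through pure-semisimple and noetherian rings. Trlifaj \cite{Trl} recovers part (2) within the theory of deconstructible classes, using the structure of projective modules over perfect rings. Related results appear in \cite{ST} and \cite{Zha}.

We use none of these tools. The point is to aim for the \emph{descending} chain condition, which can be tested on cyclic modules. For the classes in (1) and (3), categoricity embeds every cyclic module in a finite power of the injective envelope of one simple module, and this makes $R$ artinian (Lemma \ref{key}). That is the whole forward direction of (3). For (1), comparing annihilators then shows that $R$ is simple. For (2), a single family of direct limits yields both $T$-nilpotence and the required chain condition. In the converse directions nothing has to be decomposed into indecomposables: a module $M$ in the class is recovered from its socle, or from its quotient by the radical of $R$.

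Several ingredients are borrowed. The device of comparing $M^{(\lambda)}$ with $N^{(\lambda)}$ comes from \cite{MA} and is also used in \cite{Trl,Zha}. The chain argument in Lemma \ref{key} is the one behind V\'amos's description of artinian modules \cite{Vam}. The direct limits in Section 3.3, and the computations with them and with $T$-nilpotent ideals, go back to Bass \cite{Bas}; we carry them out in full instead of quoting his Theorem P. What we add is the choice of test modules and the shorter route that it opens.

Section 2 lists the standard facts we need and proves the key lemma. Section 3 proves the Main Theorem, one class at a time. Section 4 returns to the questions raised in \cite{MA} and shows that the bound $2^\kappa$ cannot be improved in general.

\section{Basic results and preliminaries}

\subsection{Preliminaries}
Throughout, $R$ is an associative ring with $1\neq 0$ and $\kappa=\card(R)+\aleph_0$. Modules are left modules and ideals are two-sided, unless we say otherwise. We write $\|M\|$ for the cardinality of $M$, $E(M)$ for its injective envelope, and $M^{(\lambda)}$ for the direct sum of $\lambda$ copies of $M$.

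A submodule $M\subseteq N$ is \emph{pure} if $L\otimes M\to L\otimes N$ is injective for all right modules $L$. Equivalently, every finite system of linear equations with constants in $M$ that is solvable in $N$ is solvable in $M$. A module $P$ is \emph{pure-injective} if homomorphisms into $P$ extend along pure embeddings. An ideal $I$ is \emph{left $T$-nilpotent} if, for any $a_0,a_1,\ldots\in I$, some product $a_0a_1\cdots a_m$ vanishes.

\begin{defin}
A module $M$ is
\begin{itemize}
\item \emph{locally pure-injective} if each finite subset lies in a pure-injective pure submodule of $M$;
\item \emph{locally injective} if each finite subset lies in an injective submodule of $M$;
\item \emph{absolutely pure} if it is pure in every module containing it;
\item \emph{flat} if the functor $-\otimes M$ is exact.
\end{itemize}
As in \cite{MA}, these classes are denoted by $\lpi$, $\linj$, $\absp$ and $\fl$.
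\end{defin}

All four classes are closed under direct sums, and the first three contain the injective modules. We use freely the basic properties of injective and flat modules \cite[\S\S3--4]{Lam2}, together with three classical facts about rings.

\begin{fact}[Wedderburn--Artin, {\cite[3.3, 3.10]{Lam1}}]\label{wa}
A simple ring with a minimal left or right ideal is isomorphic to $M_n(D)$ for some $n\geq1$ and some division ring $D$. Over $M_n(D)$, every module is a direct sum of copies of one simple module $S$, and the ring itself is isomorphic to $S^n$.
\end{fact}

\begin{fact}[Hopkins--Levitzki, {\cite[4.15]{Lam1}}]\label{hl}
A left artinian ring has finite length as a left module over itself.
\end{fact}

The third fact amounts to lifting matrix units modulo a nil ideal. As in \cite{MA}, it serves only to restate a condition on the ring.

\begin{fact}[{\cite[23.23]{Lam1}}]\label{mat}
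A ring is a full matrix ring over a local ring with left $T$-nilpotent maximal ideal if and only if it has a left $T$-nilpotent ideal $I$ whose quotient is a full matrix ring over a division ring. (Such an $I$ is necessarily the Jacobson radical.)
\end{fact}

\subsection{Basic results}
Categoricity enters our proofs only through the following observation.

\begin{lemma}\label{compare}
Let $K$ be a $\lambda$-categorical class closed under direct sums. If $M,N\in K$ are non-zero and have cardinality at most $\lambda$, then $M^{(\lambda)}\cong N^{(\lambda)}$.
\end{lemma}
\begin{proof}
Both modules belong to $K$ and have cardinality $\lambda$.
\end{proof}

The thresholds in the Main Theorem come from two routine estimates.

\begin{lemma}\label{size}
Let $C$ be a cyclic module. Then $\|E(C)\|\leq 2^\kappa$, and $C$ has an absolutely pure essential extension of cardinality at most $\kappa$.
\end{lemma}
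\begin{proof}
Embed $C$ in a divisible group $G$ with $\|G\|\leq\kappa$. The injective module $\Hom_{\mathbb Z}(R,G)$ contains a copy of $C$, hence of $E(C)$, and has at most $2^\kappa$ elements.

Next, close $C$ inside $E(C)$, in $\omega$ steps, by adding one solution of each finite linear system that is solvable in $E(C)$. The result is a pure submodule of $E(C)$ of cardinality at most $\kappa$, and pure submodules of injective modules are absolutely pure.
\end{proof}

\begin{lemma}\label{key}
Let $K$ be a $\lambda$-categorical class closed under direct sums. Suppose that every cyclic module has an essential extension in $K$ of cardinality at most $\lambda$. Then $R$ is left artinian and has only one simple module up to isomorphism.
\end{lemma}
\begin{proof}
Fix a simple module $S$ and an essential extension $U\in K$ of $S$ with $\|U\|\leq\lambda$. By Lemma \ref{compare}, every cyclic module embeds in $U^{(\lambda)}$, and therefore in $U^n$ for some finite $n$. Note that $S^n$ is essential in $U^n$. In particular, every simple module embeds in some $S^n$, so it is isomorphic to $S$.

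Let $L_0\supseteq L_1\supseteq\cdots$ be left ideals with intersection $L$, and regard $R/L$ as a submodule of $U^n$. The modules $(L_i/L)\cap S^n$ form a descending chain with intersection zero. Since $S^n$ has finite length, one of them is zero. Since $S^n$ is essential, $L_i=L$ for that $i$.
\end{proof}

By Lemma \ref{size}, the hypothesis on cyclic modules holds for $\absp$ when $\lambda\geq\kappa$, and for $\lpi$ and $\linj$ when $\lambda\geq2^\kappa$.

\section{Main results}

In each of the three theorems below, it is trivial that categoricity in all $\lambda>\kappa$ implies the corresponding single-cardinal condition.

\subsection{Locally pure-injective modules}

\begin{theorem}\label{lpi}
For any ring $R$, the following are equivalent.
\begin{enumerate}
\item $\lpi$ is $\lambda$-categorical for every $\lambda>\kappa$.
\item $\lpi$ is $\lambda$-categorical for some $\lambda\geq2^\kappa$.
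\item $R\cong M_n(D)$ for some $n\geq1$ and some division ring $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(3)$: By Lemma \ref{key}, $R$ is left artinian. By Fact \ref{wa}, it remains to show that $R$ is simple. Let $I$ be a proper ideal and put $P=\Hom_{\mathbb Z}(R/I,\mathbb Q/\mathbb Z)$, with $(rf)(x)=f(xr)$. Then $P\neq0$, $IP=0$ and $\|P\|\leq2^\kappa$. Also $P$ is pure-injective, because the functor
\[
\Hom_R(-,P)\cong\Hom_{\mathbb Z}\bigl((R/I)\otimes_R-,\ \mathbb Q/\mathbb Z\bigr)
\]
turns pure embeddings into surjections. Lemma \ref{compare} gives $P^{(\lambda)}\cong E(R)^{(\lambda)}$. The left side is annihilated by $I$ and the right side contains $R$, so $I=0$.

$(3)\Rightarrow(1)$: Every module is a direct sum of copies of one simple module $S$. Thus all modules are injective and belong to $\lpi$. Since $\|S\|\leq\kappa$, the only module of cardinality $\lambda>\kappa$ is $S^{(\lambda)}$.
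\end{proof}

\subsection{Absolutely pure and locally injective modules}

\begin{theorem}\label{absp}
For any ring $R$, the following are equivalent.
\begin{enumerate}
\item $\absp$ is $\lambda$-categorical for every $\lambda>\kappa$.
\item $\absp$ is $\lambda$-categorical for some $\lambda\geq\kappa$.
\item $\linj$ is $\lambda$-categorical for every $\lambda>\kappa$.
\item $\linj$ is $\lambda$-categorical for some $\lambda\geq2^\kappa$.
\item $R$ is left artinian and has only one simple module $S$ up to isomorphism.
\end{enumerate}
If $R$ is commutative, then {\rm(5)} holds if and only if $R$ is local artinian.
\end{theorem}
\begin{proof}
The last assertion holds because the simple modules over a commutative ring correspond bijectively to its maximal ideals. Each of (2) and (4) implies (5) by Lemma \ref{key}.

$(5)\Rightarrow(1),(3)$: By Fact \ref{hl}, $R$ has finite length $r$ as a left module. We first check that both classes coincide with the class of injective modules. Let $M$ lie in either class, and let $f\colon L\to M$ be a homomorphism from a left ideal $L=Ra_1+\cdots+Ra_t$. The system $a_ix=f(a_i)$, $1\leq i\leq t$, is solvable in any injective module containing $f(L)$. It is therefore solvable in $M$, by local injectivity or by the purity of $M$ in $E(M)$. So $M$ is injective by Baer's criterion.

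Now let $M$ be injective, with socle $N\cong S^{(\mu)}$. Cyclic modules have finite length, so $N$ is essential in $M$ and $M\cong E(S^{(\mu)})$. Applying $\Hom_R(-,M)$ to a composition series of $R$ gives
\[
\|N\|\leq\|M\|=\|\Hom_R(R,M)\|\leq\|\Hom_R(S,M)\|^r\leq\|N\|^r,
\]
where the last step holds because $S$ is cyclic and maps into $N$. For $\lambda>\kappa$ it follows that $\|M\|=\lambda$ if and only if $\mu=\lambda$. Hence $E(S^{(\lambda)})$, whose socle is $S^{(\lambda)}$, is the unique injective module of cardinality $\lambda$.
\end{proof}

\begin{remark}
For non-commutative rings, \cite[Theorems 3.11 and 3.19]{MA} state the condition differently: $R$ is left noetherian and has only one indecomposable injective module. The form (5) is what makes the commutative case immediate.
\end{remark}

\subsection{Flat modules}

\begin{theorem}\label{flat}
For any ring $R$, the following are equivalent.
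\begin{enumerate}
\item $\fl$ is $\lambda$-categorical for every $\lambda>\kappa$.
\item $\fl$ is $\lambda$-categorical for some $\lambda\geq\kappa$.
\item $R$ has a left $T$-nilpotent ideal $I$ with $R/I\cong M_n(D)$ for some $n\geq1$ and some division ring $D$.
\item $R\cong M_n(k)$ for some $n\geq1$ and some local ring $k$ with left $T$-nilpotent maximal ideal.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (3) and (4) are equivalent by Fact \ref{mat}.

$(2)\Rightarrow(3)$: Given $a_0,a_1,\ldots\in R$, put $b_0=1$ and $b_{m+1}=b_ma_m$. Let $F$ be the direct limit of
\[
R\xrightarrow{\ \cdot a_0\ }R\xrightarrow{\ \cdot a_1\ }R\xrightarrow{\ \cdot a_2\ }\cdots,
\]
and let $x_m\in F$ be the image of $1$ from the $m$-th copy of $R$. Then $F=\bigcup_mRx_m$, $x_m=a_mx_{m+1}$ and $x_0=b_mx_m$. Moreover, $sx_m=0$ if and only if $sa_m\cdots a_{l-1}=0$ for some $l>m$. The module $F$ is flat and $\|F\|\leq\kappa$, so Lemma \ref{compare} gives
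\begin{equation}\tag{$*$}
F=0\quad\text{or}\quad F^{(\lambda)}\cong R^{(\lambda)}.
\end{equation}

Let $I$ be a maximal ideal. If all $a_m$ lie in $I$, then $IF=F$, whereas $IR^{(\lambda)}\neq R^{(\lambda)}$. So $F=0$ by $(*)$, and $x_0=0$ means that some $b_l$ vanishes. Thus $I$ is left $T$-nilpotent.

Now let the $a_m$ be arbitrary, and consider the right ideal $A=\bigcap_mb_mR$. By $(*)$, $F$ is a direct summand of a free module. Since $x_0=b_mx_m$ for every $m$, the coordinates of $x_0$ in this free module lie in $A$. Projecting onto $F$ gives $x_0\in AF$, so $x_0=cx_m$ for some $c\in A$ and some $m$. Then $(b_m-c)x_m=0$, so for some $l>m$ we have
\[
b_l=b_ma_m\cdots a_{l-1}=ca_m\cdots a_{l-1}\in A.
\]
Hence $b_lR=b_{l+1}R$. If $R/I$ had no minimal right ideal, we could choose the $a_m$ recursively so that the images of the $b_mR$ in $R/I$ were non-zero and strictly decreasing, a contradiction. So the simple ring $R/I$ has a minimal right ideal, and Fact \ref{wa} applies.

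$(3)\Rightarrow(1)$: We have Nakayama's lemma for $I$: if $IX=X$, then $X=0$. Otherwise, starting from $X=IX\neq0$, we could choose $a_0,a_1,\ldots\in I$ recursively with $a_0\cdots a_mX\neq0$ for all $m$.

Let $\lambda>\kappa$. The module $G=R^{(\lambda)}$ is flat of cardinality $\lambda$; let $M$ be any other. Write $M/IM\cong S^{(\mu)}$, where $S$ is the simple $R/I$-module. By Nakayama's lemma, any lift of a generating set of $M/IM$ generates $M$. So $M$ is generated by $\mu$ elements, which forces $\mu=\lambda$. Since $R/I\cong S^n$, there is an isomorphism $G/IG\to M/IM$. Lift it to a homomorphism $f\colon G\to M$, which is onto by Nakayama's lemma. Its kernel $N$ lies in $IG$, and the flatness of $M\cong G/N$ gives $N=N\cap IG=IN$. Hence $N=0$ and $M\cong G$.
\end{proof}

\section{Further remarks and future work}

Question 4.3 of \cite{MA} asks whether the single-cardinal statements for $\lpi$, $\absp$ and $\linj$ can be obtained by module theory alone. Theorems \ref{lpi} and \ref{absp} show that they can.

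Remarks 3.7 and 3.21 of \cite{MA} ask whether one cardinal $\lambda>\kappa$ suffices for $\lpi$ and $\linj$. Under the generalized continuum hypothesis it does, since then $\lambda\geq2^\kappa$. The next example shows that it does not if $2^{\aleph_0}>\aleph_1$. So the answer is independent of ZFC. The ring $B$ below is used in a similar way in \cite[Example 2.4]{Trl}.

\begin{example}
Let $B$ be the direct limit of the rings $M_{2^n}(\mathbb F_2)$ under $a\mapsto\operatorname{diag}(a,a)$. It is a countable simple ring containing non-zero orthogonal idempotents $e_0,e_1,\ldots$. The ring $R=\mathbb F_2\times B$ is countable and is not left artinian.

Let $M$ be a pure-injective $R$-module with $BM\neq0$. Each $e_iM$ is non-zero, because $Be_iB=B$. The left ideal $\bigoplus_iRe_i$ is pure in $R$, being the union of a chain of direct summands. So for any choice of $m_i\in e_iM$, the map $e_i\mapsto m_i$ extends to $R$, giving $x\in M$ with $e_ix=m_i$ for all $i$. Thus $\|M\|\geq2^{\aleph_0}$.

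It follows that the members of $\lpi$ or $\linj$ of cardinality less than $2^{\aleph_0}$ are annihilated by $B$, so they are $\mathbb F_2$-vector spaces. Conversely, $\mathbb F_2$-vector spaces are injective $R$-modules. Both classes are therefore $\lambda$-categorical whenever $\kappa=\aleph_0\leq\lambda<2^\kappa$, although $R$ fails the conditions of Theorems \ref{lpi} and \ref{absp}.
\end{example}

Our method depends on closure under direct sums, so it does not apply as it stands to the injective or the pure-injective modules, which appear in \cite[Questions 4.1 and 4.2]{MA}.

\begin{question}
Is there a version of Lemma \ref{key} for these two classes, with $M^{(\lambda)}$ replaced by its injective or pure-injective envelope?
\end{question}

\end{document}
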